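\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}

\title[The Mordell--Weil group of $y^2=x^3+At^6+B$]{The Mordell--Weil group of $y^2=x^3+At^6+B$ as a lattice of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Desjardins and Naskręcki: for non-zero integers $A,B$ and $f=At^6+B$, the elliptic curve $y^2=x^3+f$ has rank $8$ over $\Qbar(t)$ and rank at most $3$ over $\Q(t)$, and generators of its group of $\Q(t)$-points can be computed efficiently. The map $(x,y)\mapsto(3fx'-f'x)/(6y)$ turns points into polynomials of degree at most $3$, and the $\Q(t)$-points are those whose polynomial has rational coefficients.

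Five explicit points then suffice to find a basis of the full group, by one argument valid for all $A$ and $B$. The proof needs neither the theory of elliptic surfaces nor a computer.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsubsection*{A del Pezzo surface and its elliptic fibration}
For non-zero integers $A$ and $B$, the equation $y^2=x^3+At_1^6+Bt_0^6$ defines a del Pezzo surface of degree $1$ in the weighted projective space $\PP(1,1,2,3)$. After one blow-up, the function $t=t_1/t_0$ becomes an elliptic fibration with generic fibre
\[
E=E_{A,B}:\quad y^2=x^3+f,\qquad f=At^6+B.
\]
Its sections over $\Qbar$ and over $\Q$ form the groups
\[
\Lambda=E(\Qbar(t))\qquad\text{and}\qquad\Lambda_\Q=E(\Q(t)).
\]

\subsubsection*{Main theorem}
We give a new proof of the following result.

\begin{theorem}[Desjardins--Naskręcki {\cite[Theorem 1.1]{DN}}]\label{thm:main}
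For all non-zero integers $A$ and $B$, the group $\Lambda$ has rank $8$ and the group $\Lambda_\Q$ has rank at most $3$. Generators of $\Lambda_\Q$ can be computed from $A$ and $B$ by an effective and efficient algorithm.
\end{theorem}

\begin{remark}
The algorithm asks the same questions as the one in \cite{DN}: which of $A$, $-3A$, $B$, $-3B$ are squares, and which of $A$, $B$, $4AB$ are cubes. It returns the coordinates of a $\Z$-basis of $\Lambda_\Q$ after a bounded number of arithmetic operations and extractions of exact square and cube roots.
\end{remark}

\subsubsection*{Motivation and method}
When $\Lambda_\Q$ is infinite, the rational points of the surface are Zariski dense; this is the application made in \cite{DN}. Kloosterman \cite{Kl} has since found a short computation of the rank. It identifies $\Lambda_\Q$ only up to finite index, and our aim is a short proof that includes the generators.

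We use a derivative to embed $\Lambda$ in the space of polynomials of degree at most $3$. The group law becomes addition of polynomials, and the Galois group acts on their coefficients. The height becomes a Hermitian form which is diagonal in the basis $1,t,t^2,t^3$ and takes integer values on $\Lambda$. Pairing an unknown point with a few known ones therefore bounds the denominators of its four coordinates. This one bound gives the geometric rank, the rank over $\Q(t)$ and the generators.

\subsubsection*{Contents of the paper}
Section \ref{sec:previous} describes earlier work and what we take from it. In Section \ref{sec:structure} we construct the embedding and show that $\Lambda$ has rank $8$. In Section \ref{sec:proof} we find a basis of $\Lambda_\Q$ and finish the proof. Section \ref{sec:example} works out an example.

\section{Previous and new approaches to the Mordell--Weil group}\label{sec:previous}

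\subsection{Methods from elliptic surfaces}
Desjardins and Naskręcki \cite{DN} identify $\Lambda$ with the lattice $E_8$ by means of Tate's algorithm, the Shioda--Tate formula and the classification of Oguiso and Shioda. With the help of Magma they sort its $240$ minimal vectors into eight Galois-stable sets and compute height pairings. They split $\Lambda\otimes\Q$ into four Galois modules, find the invariants of each, and saturate the resulting subgroup in twenty separate cases of rank $2$ or $3$.

Kloosterman \cite{Kl} obtains the four modules from four auxiliary rational elliptic surfaces, in the manner of Chahal, Meijer and Top \cite{CMT}. The geometric ranks of all five surfaces are deduced from their singular fibres by the Shioda--Tate formula. This gives the rank of $\Lambda_\Q$ without a computer, but the saturation step is not treated. Bao \cite{Bao} extends the approach to $f=At^6+Bt^3+C$, again with generators up to finite index.

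\subsection{The method of differentials}
A point on a twist of a constant elliptic curve is a map from a cyclic cover of the line to that curve. Studying such points through the pull-back of the invariant differential is an idea that we take from Stewart and Top \cite{ST}. It is also well known that the degree of the map serves as a height, see for instance Elkies \cite{El}, and that a degree can be computed as a ratio of areas.

The five points of Table \ref{tab:points} occur, up to sign, in \cite{DN}. So do the multiplication by $\sqrt{-3}$ and, case by case, the divisions by $2$ and $3$ in Section \ref{sec:proof}. Our contribution is to use the differential as a system of coordinates on $\Lambda$, and to observe that the integrality of the height then replaces both the theory of elliptic surfaces and the case analysis. We assume no result from the papers named in this section.

\section{The structure of the lattice}\label{sec:structure}

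We view $\Qbar$ as a subfield of $\CC$ and put
\[
\omega=e^{2\pi\sqrt{-1}/3},\qquad\theta=\omega-\bar\omega=1+2\omega=\sqrt{-3}.
\]
The rule $\omega\cdot(x,y)=(\omega x,y)$ makes $\Lambda$ a $\Z[\omega]$-module.

\subsection{Points as cubic polynomials}
The polynomial $f$ has simple roots, so it is neither a square nor a cube in $\Qbar(t)$. Hence every non-zero point $T=(x,y)\in\Lambda$ has $xy\neq0$. We define
\[
\delta(T)=\frac{3fx'-f'x}{6y},\qquad h(T)=\frac16\deg\Bigl(\frac{x^3}{f}\Bigr),
\]
where the prime is $d/dt$ and $\deg$ is the degree of a map $\PP^1\to\PP^1$. At the zero point we let $\delta$ and $h$ vanish.

\begin{proposition}\label{prop:delta}
The map $\delta:\Lambda\to\Qbar(t)$ is $\Z[\omega]$-linear and injective. A point $T$ lies in $\Lambda_\Q$ if and only if $\delta(T)\in\Q(t)$.
\end{proposition}

\begin{proof}
Let $C$ be the smooth projective curve with function field $\Qbar(t,u)$, where $u^6=f$. Over this field, $(X,Y)=(x/u^2,y/u^3)$ is an isomorphism from $E$ to $E_0:Y^2=X^3+1$. So each $T\in\Lambda$ gives a morphism $\phi_T:C\to E_0$, and $\phi_{T+S}=\phi_T+\phi_S$. From $u'/u=f'/(6f)$ we get
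\[
\phi_T^*\Bigl(\frac{dX}{2Y}\Bigr)=\delta(T)\,\frac{dt}{u^5}.
\]
The Weierstrass uniformisation of $E_0(\CC)$ by a complex torus turns $dX/(2Y)$ into $dz$. Thus the left side is additive in $T$, and so is $\delta$. The identity $\delta(\omega T)=\omega\delta(T)$ is clear from the definition. If $T\ne0$ and $\delta(T)=0$, then $x/u^2$ is a non-zero constant and $f$ is a cube, which is false.

Finally, $\delta$ commutes with $\Gal(\Qbar/\Q)$ because $f\in\Q[t]$. By injectivity, $T$ is Galois invariant exactly when $\delta(T)$ is.
\end{proof}

Let $H$ be the space of complex polynomials in $t$ of degree at most $3$.

\begin{proposition}\label{prop:height}
There is a Hermitian inner product on $H$, with $1,t,t^2,t^3$ pairwise orthogonal, such that every $T\in\Lambda$ satisfies
\[
\delta(T)\in H\qquad\text{and}\qquad\|\delta(T)\|^2=h(T)\in\Z.
\]
\end{proposition}

\begin{proof}
Let $T=(x,y)\neq0$. The function $w=x^3/f$ is not constant, and $w+1=y^2/f$.

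If one of $x,y$ vanished at a root of $f$, then both would, and $f=y^2-x^3$ would have a multiple root. So the zeros of $w$ and of $w+1$ lie at points of $\PP^1$ where $f$ has order $0$ or $-6$. The zeros of $w$ therefore have multiplicities divisible by $3$, and those of $w+1$ have even multiplicities. Hence $6$ divides $\deg w=\deg(w+1)$, that is, $h(T)\in\Z$.

Next, $w'=6x^2y\,\delta(T)/f^2$, which gives
\begin{equation}\label{eq:density}
\frac{|w'|^2}{|w|^{4/3}\,|w+1|}=36\,\frac{|\delta(T)|^2}{|f|^{5/3}}.
\end{equation}
Let $\mu$ be Lebesgue measure on $\CC$, and put $\kappa=\int_\CC|z|^{-4/3}|z+1|^{-1}d\mu$. This is finite, since the exponents $4/3$ and $1$ are less than $2$ and their sum exceeds $2$. The map $w$ has real Jacobian $|w'|^2$ and takes all but finitely many values $6h(T)$ times. So the left side of \eqref{eq:density} has integral $6h(T)\kappa$. In other words,
\[
h(T)=\langle\delta(T),\delta(T)\rangle,\qquad\text{where}\quad
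\langle p,q\rangle=\frac6\kappa\int_\CC\frac{p\,\bar q}{|f|^{5/3}}\,d\mu.
\]

For a rational function $p\ne0$, the integral $\langle p,p\rangle$ converges exactly when $p\in H$. Indeed, a pole of $p$ in $\CC$ makes it diverge, the weight $|f|^{-5/3}$ is locally integrable, and the integrand has size $|t|^{2d-10}$ at infinity when $p$ is a polynomial of degree $d$. Thus $\delta(T)\in H$, and $\langle\cdot,\cdot\rangle$ is an inner product on $H$. It is invariant under the rotation $t\mapsto-\omega t$, for which $1,t,t^2,t^3$ are eigenvectors with distinct eigenvalues. They are therefore orthogonal.
\end{proof}

\subsection{Five points and the geometric rank}
Put $a=A^{1/6}$ if $A>0$ and $a=\sqrt{-1}\,|A|^{1/6}$ if $A<0$, and define $b$ from $B$ in the same way. All cube roots below are real; in particular $a^2=\sqrt[3]{A}$ and $b^2=\sqrt[3]{B}$. Set
\[
\rho=\sqrt[3]{2},\qquad m=at,\qquad n=b,\qquad\text{so that}\quad f=m^6+n^6.
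\]
We use the following orthogonal basis of $H$:
\[
e_0=\rho ab\,n^3,\qquad e_1=ab\,mn^2,\qquad e_2=ab\,m^2n,\qquad e_3=\rho ab\,m^3.
\]

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
Point & $x$ & $y$ & $\delta$\\ \hline
$P$ & $-n^2$ & $m^3$ & $e_2$\\
$Q$ & $-m^2$ & $-n^3$ & $e_1$\\
$R$ & $\rho mn$ & $m^3+n^3$ & $(e_0-e_3)/2$\\
$U$ & $-n^2-\rho^2m^2$ & $\theta m(m^2+\rho n^2)$ & $(e_2-e_0)/\theta$\\
$V$ & $-m^2-\rho^2n^2$ & $-\theta n(n^2+\rho m^2)$ & $(e_1-e_3)/\theta$
\end{tabular}
\medskip
\caption{Five points of $\Lambda$ and their polynomials.}\label{tab:points}
\end{table}

The points $P,Q,R$ of Table \ref{tab:points} visibly lie on $E$. For $U$ this is the identity
\[
m^6+n^6-(n^2+\rho^2m^2)^3=-3m^2(m^2+\rho n^2)^2,
\]
and for $V$ we exchange $m$ and $n$. The last column follows from the definition of $\delta$, which for $x=pm^2+qmn+rn^2$ with constant $p,q,r$ reads
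\[
\delta(x,y)=\frac{ab}{y}\Bigl(p\,mn^5+\frac q2\,(n^6-m^6)-r\,m^5n\Bigr).
\]

\emph{From now on we identify each point $T$ with the polynomial $\delta(T)$.} Then $\Lambda\subset H$ and $\Lambda_\Q=\Lambda\cap\Q[t]$. The four basis vectors belong to $\Lambda$, because
\begin{equation}\label{eq:e}
e_0=P-\theta U,\qquad e_1=Q,\qquad e_2=P,\qquad e_3=Q-\theta V.
\end{equation}
Each point of the table has $0<\deg(x^3/f)\leq6$, and hence $h=1$. For $P$ and $U$ this says $\|e_2\|^2=1$ and $(\|e_2\|^2+\|e_0\|^2)/3=1$, and similarly for $Q$ and $V$. Therefore
\begin{equation}\label{eq:norms}
\|e_1\|^2=\|e_2\|^2=1,\qquad\|e_0\|^2=\|e_3\|^2=2.
\end{equation}

\begin{proposition}\label{prop:bound}
If $T=\sum z_ie_i$ lies in $\Lambda$, with $z_i\in\CC$, then
\begin{equation}\label{eq:bound}
\theta z_2,\quad z_2-2z_0,\quad\theta z_1,\quad z_1-2z_3\quad\text{belong to }\Z[\omega].
\end{equation}
In particular all $z_i$ lie in $\Q(\omega)$, and $\Lambda$ is a free abelian group of rank $8$.
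\end{proposition}

\begin{proof}
Let $S\in\Lambda$ and $z=\langle T,S\rangle$. Then $z+\bar z=h(T+S)-h(T)-h(S)$ is an integer. Replacing $T$ by $\omega T$ shows that $\omega z+\bar\omega\bar z$ is an integer too. So
\[
\theta\langle T,S\rangle=(\omega z+\bar\omega\bar z)-\bar\omega(z+\bar z)\in\Z[\omega].
\]
Taking $S=P,U,Q,V$ and using \eqref{eq:norms} gives \eqref{eq:bound}. By \eqref{eq:e} and \eqref{eq:bound}, the group $L=\bigoplus_i\Z[\omega]e_i\cong\Z^8$ satisfies $L\subset\Lambda\subset(2\theta)^{-1}L$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The rank over \texorpdfstring{$\Q(t)$}{Q(t)}}
We first rescale the $e_i$ to make their coefficients real. Put $\varepsilon_A=1$ if $A>0$ and $\varepsilon_A=\theta$ if $A<0$, and define $\varepsilon_B$ likewise. Consider the points
\begin{equation}\label{eq:g}
g_0=\varepsilon_Ae_0,\qquad g_1=\varepsilon_Be_1,\qquad g_2=\varepsilon_Ae_2,\qquad g_3=\varepsilon_Be_3
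\end{equation}
of $\Lambda$. The number $\alpha=\varepsilon_Aa^3$ is whichever of $\sqrt{A}$ and $\sqrt{-3A}$ is real, and $\beta=\varepsilon_Bb^3$ is whichever of $\sqrt{B}$ and $\sqrt{-3B}$ is real. We have $g_i=c_it^i$ with the non-zero real numbers $c_i$ of Table \ref{tab:tests}. Let
\[
I=\{i:c_i\in\Q\}\subset\{0,1,2,3\}.
\]

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l}
$i$ & $c_i$ & $i\in I$ if and only if\\ \hline
$0$ & $2\alpha B/\sqrt[3]{4AB}$ & $A$ or $-3A$ is a square, and $4AB$ is a cube\\
$1$ & $\beta\sqrt[3]{A}$ & $B$ or $-3B$ is a square, and $A$ is a cube\\
$2$ & $\alpha\sqrt[3]{B}$ & $A$ or $-3A$ is a square, and $B$ is a cube\\
$3$ & $2\beta A/\sqrt[3]{4AB}$ & $B$ or $-3B$ is a square, and $4AB$ is a cube
\end{tabular}
\medskip
\caption{The coefficients $c_i$ and the tests that decide $I$.}\label{tab:tests}
\end{table}

To justify the last column, note that each $c_i$ is displayed as a product $\xi\eta$ with $\xi\in\{\alpha,\beta\}$ and $\xi^2,\eta^3\in\Q^\times$. Since $\xi=c_i^3/(\xi^2\eta^3)$, the product is rational only when both factors are.

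\begin{proposition}\label{prop:rank}
The points $g_i$ with $i\in I$ lie in $\Lambda_\Q$, and every point of $\Lambda_\Q$ is a $\Q$-linear combination of them. The rank of $\Lambda_\Q$ is $\#I$, which is at most $3$.
\end{proposition}

\begin{proof}
If $i\in I$, then $g_i\in\Lambda\cap\Q[t]=\Lambda_\Q$. Let $T=\sum_{i=0}^3q_ig_i\in\Lambda_\Q$. Then $q_ic_i\in\Q$, so $q_i$ is real. By Proposition \ref{prop:bound} it also lies in $\Q(\omega)$, so it is rational, and it must vanish when $c_i$ is irrational. Finally $\#I\leq3$, because $A$, $B$ and $4AB$ cannot all be cubes.
\end{proof}

\subsection{A basis over \texorpdfstring{$\Q(t)$}{Q(t)}}
Table \ref{tab:points} supplies three ways of dividing a difference of the $g_i$ inside $\Lambda$. As $\theta^2=-3$, we have
\[
U=\frac{g_0-g_2}{3}\quad\text{if }A<0,\qquad\qquad V=\frac{g_3-g_1}{3}\quad\text{if }B<0.
\]
As $(\theta-1)/2=\omega$, for all signs of $A$ and $B$ we also have
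\begin{equation}\label{eq:W}
W:=\frac{g_0-g_3}{2}=R+\frac{\varepsilon_A-1}{2}\,e_0-\frac{\varepsilon_B-1}{2}\,e_3\in\Lambda.
\end{equation}
No further division is needed.

\begin{proposition}\label{prop:basis}
A $\Z$-basis of $\Lambda_\Q$ is obtained from the list $(g_i)_{i\in I}$ by making each of the following replacements that applies:
\begin{itemize}
\item[(i)] replace $g_2$ by $U$ if $0,2\in I$ and $A<0$;
\item[(ii)] replace $g_1$ by $V$ if $1,3\in I$ and $B<0$;
\item[(iii)] replace $g_3$ by $W$ if $0,3\in I$.
\end{itemize}
\end{proposition}

\begin{proof}
The new list consists of $\#I$ elements of $\Lambda\cap\Q[t]=\Lambda_\Q$. By the formulas for $U$, $V$ and $W$, the group $M$ that they generate still contains every $g_i$ with $i\in I$. So they are independent, and it remains to show that each $T\in\Lambda_\Q$ lies in $M$.

By Proposition \ref{prop:rank}, $T=\sum q_ig_i$ with $q_i\in\Q$ and $q_i=0$ for $i\notin I$. A rational number $q$ is an integer as soon as $q$ or $\theta q=q+2q\omega$ lies in $\Z[\omega]$. The first two conditions in \eqref{eq:bound} therefore give
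\[
q_2-2q_0\in\Z,\qquad\qquad q_2\in\Z\ \text{ if }A>0,\qquad\qquad 3q_2\in\Z\ \text{ if }A<0.
\]
Suppose that $q_2\notin\Z$. Then $A<0$ and $q_0q_2\neq0$, so (i) applies and $U\in M$. Adding $\pm U$ to $T$ makes $q_2$ an integer. The same argument with $V$ makes $q_1$ an integer and leaves $q_2$ unchanged.

We may thus assume $q_1,q_2\in\Z$, and \eqref{eq:bound} then gives $2q_0,2q_3\in\Z$. After subtracting integer multiples of the $g_i$ with $i\in I$, we are left with
\[
T\in\Bigl\{0,\ \frac{g_0}{2},\ -\frac{g_3}{2},\ \frac{g_0-g_3}{2}\Bigr\}.
\]
By \eqref{eq:norms}, the two middle elements have squared norm $1/2$ or $3/2$, so they are not in $\Lambda$. If $T$ is the last element, then $0,3\in I$ and $T=W\in M$ by (iii).
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two ranks are given by Propositions \ref{prop:bound} and \ref{prop:rank}. The algorithm finds $I$ by the tests in Table \ref{tab:tests} and returns the basis of Proposition \ref{prop:basis}. Formulas \eqref{eq:e}, \eqref{eq:g} and \eqref{eq:W} express its members as $\Z[\omega]$-combinations of the five points of Table \ref{tab:points}, and only finitely many combinations occur as $A$ and $B$ vary.

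To obtain Weierstrass coordinates, evaluate these combinations once and for all on $E_{1,1}$, and transport them to $E_{A,B}$ by the $\Z[\omega]$-linear isomorphism
\[
(x(t),y(t))\longmapsto\bigl(b^2x(at/b),\,b^3y(at/b)\bigr),
\]
which respects Table \ref{tab:points}. When the coordinates are written in lowest terms with monic denominators, each non-zero coefficient has the form $\lambda a^jb^k$, with $(\lambda,j,k)$ in a fixed finite subset of $\Qbar\times\Z^2$. For a member of the basis this coefficient is rational. It is then a rational sixth root of the rational number $\lambda^6A^jB^k$, and its sign is determined by $(\lambda,j,k)$ and the signs of $A$ and $B$.

The whole computation thus consists of a bounded number of arithmetic operations, tests for squares and cubes, and extractions of exact roots, on integers with $O(\log|2AB|)$ digits. Each of these takes time essentially linear in the number of digits; for the tests and roots see \cite{Be}.
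\end{proof}

\section{An example of rank 3}\label{sec:example}

\begin{example}
Let $E$ be the curve $y^2=x^3+t^6-432$. Here $A=1$ is a square and a cube, $-3B=36^2$ and $4AB=(-12)^3$. So $I=\{0,1,3\}$ and
\[
g_0=72,\qquad g_1=36t,\qquad g_3=-6t^3.
\]
Replacements (ii) and (iii) apply, and $E(\Q(t))$ has the following basis.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{Point}&x&y&\delta\\ \hline
g_0&36/t^2&216/t^3-t^3&72\\
V&12-t^2&6t^2-36&-2t^3-12t\\
W&144/t^2-6t&t^3-108+1728/t^3&3t^3+36
\end{array}
\]
The monomials $g_0,g_1,g_3$, which are enough to detect the rank, generate a subgroup of index $6$.
\end{example}

\end{document}
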